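\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[english]{babel}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent\emph{#1}: }{\hfill$\Box$\par\vspace{0.4cm}}
\newenvironment{remark}{\par\noindent\textbf{\emph{Remark}}: }{\par\vspace{0.4cm}}
\newcommand{\F}[1]{\mathbb{F}_{#1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\title{The covering radius of first order generalized Reed-Muller codes\\ over fields of square order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section{Introduction}
For odd $m$, the covering radius of the first order generalized Reed-Muller code of length $q^m$ is known in very few cases. We determine it for every odd $m\geq5$ when $q$ is a square, and we improve its lower bound when $q$ is any other proper prime power.

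\medskip
Throughout, $q=p^t$ with $p$ prime. The code $R_q(1,m)$ is the space of affine functions from $\F{q}^m$ to $\F{q}$. With $d$ the Hamming distance, its covering radius is
$$\rho(1,m)=\max_{f:\F{q}^m\to\F{q}}\ \min_{h\in R_q(1,m)}d(f,h).$$
Extending the binary results of \cite{HKM}, Leducq \cite{LED} proved that
\begin{equation}\label{led}(q-1)q^{m-1}-q^{\lceil\frac m2\rceil-1}\leq\rho(1,m)\leq(q-1)q^{m-1}-q^{\frac m2-1}.\end{equation}
The two sides agree for even $m$, and the functions at maximal distance in that case are studied in \cite{RYA}. For odd $m$, if we write
$$\rho(1,m)=(q-1)q^{m-1}-\mu_q(m)\,q^{\frac m2-1},$$
then (\ref{led}) says that $1\leq\mu_q(m)\leq\sqrt q$.

The exact values that we know of in the literature for odd $m\geq3$ are those for $q=2$, $m\leq9$ (see \cite{MYK} and, for $m=9$, \cite{WLW,HSS,LI}) and for $q=3$, $m\leq5$ (see \cite{LED}). Schmidt \cite{SCH} proved the conjecture of Patterson and Wiedemann \cite{PW} that $\mu_2(m)\to1$ as $m\to\infty$. He then showed in \cite{SCH2} that $\mu_q(m)\to1$ for $p$ in a set of primes of density $1$, and for every $q$ under the generalized Riemann hypothesis. These results concern a fixed field and dimensions that are large in terms of $q$, and they give no exact value.

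\medskip
In part \ref{general}, we give a lower bound for $\rho(1,m)$ in terms of character sums. In part \ref{square}, we apply it to an explicit function and obtain our main result:

\begin{theorem}\label{main}If $q$ is a square, then for all $m\geq2$, $m\neq3$,
$$\rho(1,m)=(q-1)q^{m-1}-q^{\frac m2-1}.$$\end{theorem}

The upper bound in (\ref{led}) is an integer exactly when $m\geq2$ and $q^m$ is a square. So we get:

\begin{corollary}For all $q$ and all $m\geq1$, $m\neq3$, the upper bound in (\ref{led}) is reached if and only if it is an integer.\end{corollary}

In part \ref{four}, we show that the condition $m\neq3$ cannot be removed:

\begin{theorem}\label{exception}For $q=4$, $\rho(1,3)\leq45$, whereas the upper bound in (\ref{led}) is $46$.\end{theorem}

Part \ref{nonsquare} deals with the remaining fields. There we replace $\mu_q(m)\leq\sqrt q$ by $\mu_q(m)\leq\sqrt p$ from dimension $7$ on, however large $q$ is:

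\begin{theorem}\label{odd}Let $q=p^t$ with $t$ odd. For all odd $m\geq7$,
$$\rho(1,m)\geq(q-1)q^{m-1}-\sqrt p\,q^{\frac m2-1}.$$
Moreover, $\rho(1,5)\geq(q-1)q^4-\sqrt p\,q^{\frac32}-q$.\end{theorem}

Altogether, for every $q=p^t$ and every $m\geq6$, the bounds (\ref{led}) become
$$(q-1)q^{m-1}-p^{\lceil\frac{tm}2\rceil-t}\leq\rho(1,m)\leq(q-1)q^{m-1}-p^{\frac{tm}2-t}.$$
We do not determine $\rho(1,m)$ when $tm$ is odd, and we do not know whether the upper bound is reached for $m=3$ and some square $q>4$.

\section{A general lower bound}\label{general}

For a finite field $K$ of characteristic $p$, let $\psi_K(x)=\exp(2\pi i\,\Tr_{K/\F{p}}(x)/p)$. We write $\psi$ for $\psi_{\F{q}}$ and $\Tr$ for $\Tr_{\F{q}/\F{p}}$. By a \emph{character} we mean a character of the additive group of $\F{q}$, possibly the trivial one.

Let $V$ be a vector space of dimension $m$ over $\F{q}$ and $f:V\to\F{q}$. For a linear form $\ell$ on $V$, $b\in\F{q}$ and $\lambda\in\F{q}^*$, put
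$$N_f(\ell,b)=\mathrm{Card}(\{x\in V,\ f(x)=\ell(x)+b\}),\qquad W_f(\lambda,\ell)=\sum_{x\in V}\psi\big(\lambda(f(x)-\ell(x))\big).$$
When $V=\F{q}^m$, we identify $a\in\F{q}^m$ with the form $x\mapsto a\cdot x$. We have $d(f,\ell+b)=q^m-N_f(\ell,b)$ and, by orthogonality of characters,
\begin{equation}\label{inv}N_f(\ell,b)=q^{m-1}+\frac1q\sum_{\lambda\in\F{q}^*}\psi(-\lambda b)W_f(\lambda,\ell).\end{equation}
If $f(x,y)=f_1(x)+f_2(y)$ and $\ell(x,y)=\ell_1(x)+\ell_2(y)$, then
\begin{equation}\label{prod}W_f(\lambda,\ell)=W_{f_1}(\lambda,\ell_1)W_{f_2}(\lambda,\ell_2).\end{equation}

Formula (\ref{inv}) and the role of the minus sign in the next proposition appear in \cite{SCH2}. The passage from $m$ to $m+2$ is that of \cite{LED}.

\begin{proposition}\label{crit}Let $f:V\to\F{q}$ and $A\geq0$. Assume that for each linear form $\ell$ there are characters $\chi_i$ and real numbers $w_i\geq0$, with $\sum_iw_i\leq A$, such that
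$$W_f(\lambda,\ell)=-\sum_iw_i\chi_i(\lambda)\qquad\textrm{for all }\lambda\in\F{q}^*.$$
Then, for all $j\geq0$, $$\rho(1,m+2j)\geq(q-1)q^{m+2j-1}-Aq^{j-1}.$$\end{proposition}

\begin{proof}For a character $\chi$, the sum $\sum_{\lambda\neq0}\psi(-\lambda b)\chi(\lambda)$ is $q-1$ or $-1$. So (\ref{inv}) gives $N_f(\ell,b)\leq q^{m-1}+A/q$ for all $\ell$ and $b$, which is the case $j=0$.

For the function $y_1y_2$ on $\F{q}^2$, summing first over $y_1$ gives $W(\lambda,a)=q\,\psi(-\lambda a_1a_2)$. By (\ref{prod}), the function $f(x)+y_1y_2$ satisfies the hypothesis in dimension $m+2$ with $qA$ in place of $A$. We conclude by induction on $j$.\end{proof}

The minus sign will come from the following classical sum.

\begin{lemma}\label{norm}Let $L$ be the quadratic extension of a finite field $K$ and $\Nm:L\to K$ the norm. For $\kappa\in K^*$ and $c\in L$,
$$\sum_{y\in L}\psi_K(\kappa\,\Nm(y))\,\psi_L(-cy)=-\mathrm{Card}(K)\,\psi_K(-\Nm(c)/\kappa).$$\end{lemma}

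\begin{proof}Let $c'$ be the conjugate of $c$ over $K$. Then
$$\kappa\,\Nm(y)-\Tr_{L/K}(cy)=\kappa\,\Nm(y-c'/\kappa)-\Nm(c)/\kappa.$$
The norm vanishes only at $0$ and takes each value of $K^*$ exactly $\mathrm{Card}(K)+1$ times. Hence $\sum_y\psi_K(\kappa\,\Nm(y))=1-(\mathrm{Card}(K)+1)$.\end{proof}

We denote by $Q$ the norm from $\F{q^2}$ to $\F{q}$, which we also regard as a quadratic form on $\F{q}^2$. For $\ell(y)=\Tr_{\F{q^2}/\F{q}}(cy)$, lemma \ref{norm} gives
\begin{equation}\label{ell}W_Q(\lambda,\ell)=-q\,\psi(-\lambda Q(c)).\end{equation}

\section{Proof of theorem \ref{main}}\label{square}

In this part, $q=r^2$. We use the spread construction of bent functions, due to Dillon \cite{DIL}, in its vectorial form (see \cite{NYB,CMP}): a function that is constant on each member of a spread minus the origin, with evenly distributed values, has all its sums $W$ of the same modulus. We need in addition that $W$ be proportional to a character as a function of $\lambda$. The structured part of the functions in \cite{SCH2} is, for this purpose, invariant under $\F{q}^*$. In the spread below, the orbits of $\F{q}^*$ have size $r+1$, and an invariant function cannot have evenly distributed values. We take instead a function that is homogeneous of degree $1-r$, and use the additivity of $\lambda\mapsto\lambda^r$.

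\begin{proposition}\label{three}There exists $g:\F{q^3}\to\F{q}$ such that, for each linear form $\ell$, there is a character $\chi$ with
$$W_g(\lambda,\ell)=r^3\chi(\lambda)\qquad\textrm{for all }\lambda\in\F{q}^*.$$\end{proposition}

\begin{proof}Let $E=\F{q^3}=\F{r^6}$ and $F=\F{r^3}$. Since $F\cap\F{q}=\F{r}$, the subgroup $F^*\F{q}^*$ of $E^*$ has order $(r^3-1)(r+1)$ and index $r^2-r+1$. Let $\gamma_0,\ldots,\gamma_{r^2-r}$ be representatives of its cosets. The $r^3+1$ one-dimensional $F$-subspaces of $E$ are the
$$D_{i,z}=\gamma_iz^{-1}F,\qquad 0\leq i\leq r^2-r,\quad z\in\F{q}^*/\F{r}^*,$$
each of them being listed once.

The map $z\mapsto z^{r-1}$ is a bijection from $\F{q}^*/\F{r}^*$ onto the subgroup $U$ of order $r+1$ of $\F{q}^*$, and $U$ has $r-1$ cosets. Put $c_0=0$ and choose $c_1,\ldots,c_{r^2-r}\in\F{q}^*$ so that each coset of $U$ contains $c_i$ for exactly $r$ indices $i$. We attach to each subspace the value
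$$g_{D_{i,z}}=c_iz^{r-1},$$
and we define $g(0)=0$ and $g(x)=g_D$ for $x\in D\setminus\{0\}$.

The value $0$ is attached to $r+1$ subspaces, and each element of $\F{q}^*$ to exactly $r$ subspaces. So $\sum_D\psi(\lambda g_D)=1$ for all $\lambda\in\F{q}^*$. Writing $\ell(x)=\Tr_{E/\F{q}}(ax)$ with $a\in E$, we get
$$W_g(\lambda,\ell)=1+\sum_D\psi(\lambda g_D)\Big(\sum_{x\in D}\psi_E(-\lambda ax)-1\Big)=\sum_D\psi(\lambda g_D)\sum_{x\in D}\psi_E(-\lambda ax).$$
If $a=0$, this equals $r^3$ and we take for $\chi$ the trivial character.

Assume that $a\neq0$. Let $D^0$ be the kernel of $\Tr_{E/F}$, which is a one-dimensional $F$-subspace. The inner sum is $r^3$ if $\lambda aD=D^0$ and $0$ otherwise. Write $a^{-1}D^0=D_{i,z}$, where $i$ and $z$ do not depend on $\lambda$. The only subspace that contributes is $\lambda^{-1}D_{i,z}=D_{i,\lambda z}$, and so
$$W_g(\lambda,\ell)=r^3\,\psi\big(\lambda c_i(\lambda z)^{r-1}\big)=r^3\,\psi\big(c_iz^{r-1}\lambda^r\big).$$
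Since $r$ is a power of $p$, the last factor is a character as a function of $\lambda$.\end{proof}

\begin{proof}[Proof of theorem \ref{main}]By (\ref{led}), only the lower bound for odd $m\geq5$ has to be proved. On $V=\F{q^3}\times\F{q^2}$, which has dimension $5$, put
$$f(x,y)=g(x)+Q(y).$$
By (\ref{prod}), (\ref{ell}) and proposition \ref{three}, for each $\ell$ there is a character $\chi$ such that $W_f(\lambda,\ell)=-q^{\frac52}\chi(\lambda)$ for all $\lambda\in\F{q}^*$. For $m=5+2j$, proposition \ref{crit} with $A=q^{\frac52}$ gives
$$\rho(1,m)\geq(q-1)q^{m-1}-q^{\frac32+j}=(q-1)q^{m-1}-q^{\frac m2-1}.$$\end{proof}

\begin{remark}For $q=4$, let $\gamma$ be a primitive element of $\F{64}$ and $\omega=\gamma^{21}$. We can take $g(0)=0$ and
$$g(\gamma^n)=0,\,1,\,1,\,0,\,\omega^2,\,\omega^2,\,0,\,\omega,\,\omega\qquad\textrm{for }n\equiv0,1,\ldots,8\pmod9.$$
The function $g(x)+y^5$ on $\F{64}\times\F{16}$ is at distance $760=\rho(1,5)$ from $R_4(1,5)$. The lower bound in (\ref{led}) is $752$.\end{remark}

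\section{Study of $\rho(1,3)$ for $q=4$}\label{four}

We first describe the case of equality in the second moment argument behind (\ref{led}).

\begin{lemma}\label{equal}Let $f:\F{q}^m\to\F{q}$ be at distance $(q-1)q^{m-1}-\delta$ from $R_q(1,m)$, where $\delta=q^{\frac m2-1}$. Then, for each $\ell$, we have $N_f(\ell,b)=q^{m-1}-(q-1)\delta$ for one value of $b$, and $N_f(\ell,b)=q^{m-1}+\delta$ for the others.\end{lemma}

\begin{proof}We have $\sum_bN_f(\ell,b)=q^m$. Counting pairs of points gives $\sum_{\ell,b}N_f(\ell,b)^2=q^{2m}+q^m(q^m-1)q^{m-1}$. So the average over $\ell$ of $\sum_b(N_f(\ell,b)-q^{m-1})^2$ is $q^{m-1}(q-1)=q(q-1)\delta^2$.

For fixed $\ell$, the numbers $y_b=q^{m-1}+\delta-N_f(\ell,b)$ are nonnegative and have sum $q\delta$. Hence
$$\sum_b(N_f(\ell,b)-q^{m-1})^2=\sum_by_b^2-q\delta^2\leq q(q-1)\delta^2.$$
Equality must hold for every $\ell$, which means that only one $y_b$ is nonzero.\end{proof}

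In the rest of this part, $q=4$ and $\bar x=x^2$ for $x\in\F{4}$. Lines and planes are affine. A \emph{direction} is one of the $21$ one-dimensional subspaces of $\F{4}^3$. A map $\sigma:\F{4}^3\to\F{4}^3$ is \emph{semilinear} if it is additive and $\sigma(\nu e)=\bar\nu\,\sigma(e)$.

\begin{lemma}\label{semi}Let $\sigma$ be semilinear and let $k$ be the number of directions $\F{4}e$ such that $\sigma(e)\in\F{4}e$. If $k\geq5$ and $k\equiv1\pmod4$, then either $k=21$ and $\sigma=0$, or $k=5$ and the five directions are those of a plane.\end{lemma}

\begin{proof}Let $R$ be the rank of $\sigma$. If $\sigma(e)=ce$ with $c\neq0$, then $\F{4}e$ contains exactly one nonzero fixed vector, namely $c^{-1}e$. The fixed vectors form an $\F{2}$-space $S$, of dimension $s$ say. For $\omega\in\F{4}\setminus\F{2}$ we have $S\cap\omega S=\{0\}$, and $S\oplus\omega S$ lies in the image of $\sigma$, so $s\leq R$. Adding the directions of the kernel, we get
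$$k=\frac{4^{3-R}-1}3+2^s-1.$$
For $R=0,1,2,3$, the number $k$ lies in $\{21\}$, $\{5,6\}$, $\{1,2,4\}$, $\{0,1,3,7\}$ respectively. If $k=5$, then $R=1$, $s=0$ and the directions are those of the kernel.\end{proof}

We now assume, for a contradiction, that $f:\F{4}^3\to\F{4}$ is at distance $46$ from $R_4(1,3)$. By lemma \ref{equal}, $f$ agrees with each affine function at $10$ or $18$ points.

Call a line \emph{special} if $f$ agrees with an affine function at exactly three of its points. This affine function on the line is then unique, and we call the fourth point \emph{exceptional}.

\begin{lemma}\label{count}The function $f$ has the following properties.
\begin{enumerate}
\item On each plane, $f$ agrees with each affine function at an even number of points.
\item There is no line on which $f$ is affine.
\item Each point is a non-exceptional point of exactly $9$ special lines, and exactly $144$ lines are not special.
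\end{enumerate}\end{lemma}

\begin{proof}Suppose that $f$ agrees at $n$ points with an affine function on a plane. This function has four affine extensions to $\F{4}^3$, and at each of the $48$ points outside the plane exactly one of them agrees with $f$. So $4n+48$ is a sum of four numbers from $\{10,18\}$. Hence $n$ is even and $n\leq6$. If $f$ agrees at $n'$ points with an affine function on a line, the same count in a plane containing the line gives $4n'+12\leq24$. So $n'\leq3$.

Fix a point $z$. For the $64$ affine functions $h$ with $h(z)=f(z)$, let $N_h$ be the number of points where $h=f$. We have $\sum_h(N_h-1)=63\cdot16$, so $N_h=10$ for ten of them and $N_h=18$ for the other $54$. Therefore
$$\sum_h(N_h-1)(N_h-2)=54\cdot17\cdot16+10\cdot9\cdot8=15408.$$
We count this sum by ordered pairs $(x,y)$ such that $z,x,y$ are distinct. Each of the $63\cdot60$ pairs not collinear with $z$ contributes $4$, for a total of $15120$. A pair collinear with $z$ contributes $16$ if $f$ agrees with an affine function on $\{z,x,y\}$, and $0$ otherwise. So $288/16=18$ collinear pairs contribute, and they correspond to $9$ special lines. Thus $64\cdot9/3=192$ of the $21\cdot16=336$ lines are special.\end{proof}

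For $z,e\in\F{4}^3$, $e\neq0$, we write
$$f(z+\tau e)=c_0(z,e)+c_1(z,e)\tau+c_2(z,e)\tau^2+c_3(z,e)\tau^3,\qquad\tau\in\F{4}.$$
Here $c_3(z,e)=\sum_\tau f(z+\tau e)$ depends only on the line. The indicator function of $\tau=u$ is $1+(\tau+u)^3$, which is $\tau^3+u\tau^2$ plus an affine function. So the line is special if and only if $c_3(z,e)\neq0$. Using also point 2 of lemma \ref{count}, we see that
\begin{equation}\label{exc}c_2(z,e)=0\iff\textrm{the line $z+\F{4}e$ is special and $z$ is its exceptional point.}\end{equation}

\begin{lemma}\label{shape}There are $\alpha,\beta\in\F{4}$ and linear forms $v_1,v_2,v_3$ such that
$$f=f_2+\alpha x_1x_2x_3+\beta\bar x_1\bar x_2\bar x_3+v_1(x)\bar x_2\bar x_3+v_2(x)\bar x_1\bar x_3+v_3(x)\bar x_1\bar x_2,$$
where $f_2$ is a linear combination of products of at most two distinct elements of $\{x_1,x_2,x_3,\bar x_1,\bar x_2,\bar x_3\}$. Moreover, with $\sigma(e)=(\overline{v_1(e)},\overline{v_2(e)},\overline{v_3(e)})$,
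\begin{equation}\label{c3}c_3(z,e)=c_3(0,e)+\overline{\det(\sigma(e),e,z)}.\end{equation}\end{lemma}

\begin{proof}By lemma \ref{equal}, $W_f(\lambda,\ell)=\sum_bN_f(\ell,b)\psi(\lambda b)=\pm8$. So, for $\lambda\neq0$, $\Tr(\lambda f)$ is a Boolean bent function in six variables. By \cite{ROT}, a bent function in $n\geq4$ variables has degree at most $n/2$. Thus $f$ is a polynomial over $\F{4}$ of degree at most $3$ in six binary coordinates, each of which is a linear combination of the $x_i$ and $\bar x_i$. Since $x_i^2=\bar x_i$ and $\bar x_i^2=x_i$, we obtain the stated expression, up to an additional term
$$\overline{u_1(x)}x_2x_3+\overline{u_2(x)}x_1x_3+\overline{u_3(x)}x_1x_2$$
with $u_1,u_2,u_3$ linear. Put $\sigma'(e)=(\overline{u_1(e)},\overline{u_2(e)},\overline{u_3(e)})$.

We substitute $x=z+\tau e$ and reduce modulo $\tau^4-\tau$. The contributions of $f_2$, $x_1x_2x_3$ and $\bar x_1\bar x_2\bar x_3$ to the coefficient of $\tau^3$ do not depend on $z$. The term $\overline{u_1(x)}x_2x_3$ contributes $\overline{u_1(e)}(e_2z_3+e_3z_2)$, the term $v_1(x)\bar x_2\bar x_3$ contributes $v_1(e)\overline{(e_2z_3+e_3z_2)}$, and likewise for the other indices. Hence
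$$c_3(z,e)=c_3(0,e)+\det(\sigma'(e),e,z)+\overline{\det(\sigma(e),e,z)}.$$

It remains to prove that $\sigma'=0$. Let $\Pi$ be a plane and $h$ an affine function on $\Pi$. By point 1 of lemma \ref{count}, $\sum_\Pi(f+h)^3=\sum_\Pi f^3=0$. Also $\sum_\Pi h^3=0$, because $h$ takes each value an even number of times. Expanding the cube gives $\Tr(\sum_\Pi f\bar h)=0$. This holds for all multiples of $h$, so $\sum_\Pi f\bar h=0$. For independent $z$ and $e$, take $\Pi=\F{4}z+\F{4}e$ and $h(\nu z+\tau e)=\nu$. We get
$$0=\sum_{\nu\in\F{4}}\bar\nu\,c_3(\nu z,e)=\det(\sigma'(e),e,z).$$
So $\sigma'(e)\in\F{4}e$ for all $e$, and $\sigma'=0$ by lemma \ref{semi}.\end{proof}

\begin{proof}[Proof of theorem \ref{exception}]Let $k$ be the number of directions $\F{4}e$ with $\sigma(e)\in\F{4}e$. By (\ref{c3}), the $16$ lines in such a direction are all special or all non-special. Let $k_0\leq k$ be the number of directions in which they are all non-special. In each of the other $21-k$ directions, exactly $4$ lines are not special. By lemma \ref{count},
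$$144=4(21-k)+16k_0,\qquad\textrm{that is,}\qquad4k_0=k+15.$$
So $k\geq5$ and $k\equiv1\pmod4$, and lemma \ref{semi} leaves two cases.
\begin{itemize}
\item If $\sigma=0$, then $k=21$ and $k_0=9$. There are $12$ special lines through $0$, and $0$ is non-exceptional on $9$ of them. By (\ref{exc}), $c_2(0,e)$ vanishes in exactly $3$ directions. Now $c_2(0,e)$ is the part of $f(e)$ made of the monomials whose total degree is $2$ modulo $3$. As the $v_i$ are zero, these monomials are the $e_i^2$ and the $e_ie_j$. So $c_2(0,e)$ is a quadratic form on $\F{4}^3$, and such a form vanishes in $1$, $5$, $9$ or $21$ directions. This is a contradiction.

\item If $k=5$, then $k_0=5$, and some plane through $0$ contains no special line. We change coordinates so that this plane is $x_3=0$, and apply lemma \ref{shape} in the new coordinates. For $z$ and $e$ in the plane, (\ref{c3}) reads
$$0=c_3(0,e)+v_3(e)\overline{(e_1z_2+e_2z_1)}.$$
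So $v_3$ vanishes on the plane, and $f(x_1,x_2,0)=f_2(x_1,x_2,0)$. The terms $x_i\bar x_j$ of this polynomial add up to $c_3(0,x)$, which is zero. Therefore
$$f(x_1,x_2,0)=h(x_1,x_2)+S(x_1,x_2)+\varepsilon\,\bar x_1\bar x_2,$$
with $h$ affine, $S$ a quadratic form and $\varepsilon\in\F{4}$. On a line where $x_2$ is constant, the coefficient of $x_1^2$ is $S(1,0)+\varepsilon\bar x_2$. It never vanishes, since $f$ is affine on no line, and so $\varepsilon=0$. For the same reason, $S(e)\neq0$ for $e\neq0$. Then $f$ agrees with $h$ at exactly one point of the plane, which contradicts point 1 of lemma \ref{count}.
\end{itemize}
Hence no function is at distance $46$ from $R_4(1,3)$.\end{proof}

\section{Improvement of the lower bound of $\rho(1,m)$ when $q$ is not a square}\label{nonsquare}

For $t=1$, theorem \ref{odd} follows from (\ref{led}). So we assume that $t\geq3$ is odd, and we put $n=(3t-1)/2\geq t$. We regard $\F{q}^3$ as a space of dimension $2n+1$ over $\F{p}$ and use a norm form on a quotient of dimension $2n$. This form is not compatible with multiplication by $\lambda\in\F{q}^*$. To compensate, we let it depend on a parameter $s$, which further variables will force to be proportional to $\lambda$.

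Let $K=\F{p^n}$, $L=\F{p^{2n}}$ and let $\Nm:L\to K$ be the norm. We fix three $\F{p}$-linear maps:
\begin{itemize}
\item a surjection $\theta:\F{q}^3\to L$ with kernel $\F{p}\,(1,0,0)$;
\item an injection $\iota:\F{q}\to K$;
\item the adjoint $\iota^*:K\to\F{q}$ of $\iota$ for the trace forms, so that $\psi(b\,\iota^*(y))=\psi_K(\iota(b)y)$ for $b\in\F{q}$, $y\in K$.
\end{itemize}
For $s\in\F{q}^*$, we define $h_s:\F{q}^3\to\F{q}$ by
$$h_s(x)=\frac1s\,\iota^*\!\left(\frac{\Nm(\theta(sx))}{\iota(s)}\right).$$
For $c\in\F{p}^*$ we have $\Nm(cy)=c^2\Nm(y)$, so $h_{cs}=h_s$.

\begin{lemma}\label{twist}Let $s\in\F{q}^*$ and $a\in\F{q}^3$. If $\Tr(a_1/s)\neq0$, then $W_{h_{\lambda s}}(\lambda,a)=0$ for all $\lambda\in\F{q}^*$. Otherwise, there is a character $\chi$ such that
$$W_{h_{\lambda s}}(\lambda,a)=-\sqrt p\,q^{\frac32}\,\chi(\lambda)\qquad\textrm{for all }\lambda\in\F{q}^*.$$\end{lemma}

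\begin{proof}Put $\kappa=\iota(1/s)/\iota(\lambda s)\in K^*$. The change of variable $x'=\lambda sx$ gives
$$W_{h_{\lambda s}}(\lambda,a)=\sum_{x'\in\F{q}^3}\psi_K\big(\kappa\,\Nm(\theta(x'))\big)\,\psi(-a\cdot x'/s).$$
If $\Tr(a_1/s)\neq0$, the sum over each coset of the kernel of $\theta$ is zero. Otherwise there is $c\in L$, which does not depend on $\lambda$, such that $\psi(a\cdot x'/s)=\psi_L(c\,\theta(x'))$ for all $x'$. By lemma \ref{norm},
$$W_{h_{\lambda s}}(\lambda,a)=-p^{n+1}\,\psi_K\!\left(-\frac{\Nm(c)}{\iota(1/s)}\,\iota(\lambda s)\right).$$
The last factor is a character as a function of $\lambda$, and $p^{n+1}=\sqrt p\,q^{\frac32}$.\end{proof}

Fix representatives of the cosets of the subgroup of $(p-1)$th powers in $\F{q}^*$. Each $u\in\F{q}^*$ can be written $u=c\,s(u)^{p-1}$, where $c$ is one of these representatives and $s(u)\in\F{q}^*$ is determined up to a factor in $\F{p}^*$. For $u\in\F{q}^k\setminus\{0\}$, let $s(u)$ be the value of $s$ at the first nonzero coordinate of $u$. Then
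\begin{equation}\label{frame}s(\lambda^{p-1}u)\in\lambda\,s(u)\,\F{p}^*\qquad\textrm{for all }\lambda\in\F{q}^*.\end{equation}
For $\beta\in\F{q}^k\setminus\{0\}$, we put $s_\beta=s(\beta_1^p,\ldots,\beta_k^p)$.

Let $m=2k+3$ and $f_0:\F{q}^k\times\F{q}^3\to\F{q}$. We define $f$ on $\F{q}^k\times\F{q}^k\times\F{q}^3$ by
$$f(u,v,x)=\left\{\begin{array}{ll}u_1v_1^p+\ldots+u_kv_k^p+h_{s(u)}(x)&\textrm{if }u\neq0,\\[1mm] f_0(v,x)&\textrm{if }u=0.\end{array}\right.$$
The use of the variables $u$ and $v$ is that of the Maiorana-McFarland construction (see \cite{MCF,NYB}).

\begin{lemma}\label{split}Let $\ell(u,v,x)=\alpha\cdot u+\beta\cdot v+a\cdot x$. There is a character $\chi$ such that, for all $\lambda\in\F{q}^*$,
$$W_f(\lambda,\ell)=W_{f_0}(\lambda,(\beta,a))-w\,\chi(\lambda),$$
where $w=\sqrt p\,q^{\frac m2}$ if $\beta\neq0$ and $\Tr(a_1/s_\beta)=0$, and $w=0$ otherwise.\end{lemma}

\begin{proof}The terms with $u=0$ give $W_{f_0}(\lambda,(\beta,a))$. For $u\neq0$, since $\psi(y)=\psi(y^p)$, the sum over $v$ is
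$$\sum_{v\in\F{q}^k}\psi\Big(\sum_{i=1}^k(\lambda u_i-\lambda^p\beta_i^p)v_i^p\Big).$$
It equals $q^k$ if $u=\lambda^{p-1}(\beta_1^p,\ldots,\beta_k^p)$ and $0$ otherwise. If $\beta=0$, no $u\neq0$ contributes. If $\beta\neq0$, exactly one does, and for this $u$ we have $h_{s(u)}=h_{\lambda s_\beta}$ by (\ref{frame}). Its contribution is
$$q^k\,\psi\Big(-\lambda^p\sum_{i=1}^k\alpha_i\beta_i^p\Big)\,W_{h_{\lambda s_\beta}}(\lambda,a).$$
The middle factor is a character as a function of $\lambda$, and we conclude by lemma \ref{twist}.\end{proof}

\begin{proof}[Proof of theorem \ref{odd}]For $m=5$, we take $k=1$ and $f_0(v,x)=vx_1+Q(x_2,x_3)$. By (\ref{prod}) and (\ref{ell}), each $W_{f_0}(\cdot,(\beta,a))$ is $-q^2$ times a character. By lemma \ref{split}, proposition \ref{crit} applies with $A=\sqrt p\,q^{\frac52}+q^2$. This gives the bound for $\rho(1,5)$.

For $m=7$, we take $k=2$ and choose $f_0$ so that the two terms in lemma \ref{split} never occur together. The set
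$$G=\{(\beta_1,a_1)\in\F{q}^*\times\F{q},\ \Tr(a_1/s(\beta_1^p))\neq0\}$$
has $(q-1)(q-q/p)$ elements, which is at least $q$ because $q\geq8$. Let $y\mapsto(\varphi_1(y),\varphi_2(y))$ be an injection from $\F{q}$ to $G$, and put
$$f_0(v,x)=\varphi_1(v_2)v_1+\varphi_2(v_2)x_1+Q(x_2,x_3).$$
In $W_{f_0}(\lambda,(\beta,a))$, the sum over $v_1$ and $x_1$ vanishes unless $(\beta_1,a_1)=(\varphi_1(v_2),\varphi_2(v_2))$. This equation does not involve $\lambda$ and has at most one solution $v_2$.
\begin{itemize}
\item If it has none, $W_{f_0}(\lambda,(\beta,a))=0$. Then $W_f(\cdot,\ell)$ is zero or $-\sqrt p\,q^{\frac72}$ times a character.
\item If it has one, $W_{f_0}(\cdot,(\beta,a))$ is $-q^3$ times a character, by (\ref{ell}). Moreover $(\beta_1,a_1)\in G$, so $s_\beta=s(\beta_1^p)$ and $w=0$ in lemma \ref{split}.
\end{itemize}
Hence proposition \ref{crit} applies with $A=\sqrt p\,q^{\frac72}$. For $m=7+2j$, it gives
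$$\rho(1,m)\geq(q-1)q^{m-1}-\sqrt p\,q^{\frac52+j}=(q-1)q^{m-1}-\sqrt p\,q^{\frac m2-1}.$$\end{proof}

\end{document}
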